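\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Slopes for fusion knots]{Slopes for fusion knots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every knot arises from a planar trivalent graph by twisting and unzipping edges, and such a presentation gives a state sum for its colored Jones polynomial. We prove the Strong Slope Conjecture for every knot having a state sum whose degree is maximized along a single ray, with leading terms that do not cancel. If cancellation lowers only the linear term, one inequality of the conjecture survives. It follows that for every presentation, and for a set of twist parameters of density one, the conjecture holds for the extreme Jones slopes. We also exhibit links with arbitrarily many Jones slopes.
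\end{abstract}
\maketitle

\section{Introduction}

The Slope Conjecture of Garoufalidis \cite{Gar11} and its refinement by Kalfagianni and Tran \cite{KT} assert that the degree of the colored Jones polynomial records the boundary slope and the Euler characteristic of an essential surface. The evidence has been gathered one class at a time. It includes adequate knots \cite{FKP,KT}, graph knots \cite{BMT}, 2-fusion knots \cite{GV}, families of 3-string pretzel knots \cite{LV} and families of Montesinos knots \cite{LYL,GLV}.

For the last three classes the proof consists of two separate computations. One maximizes the degree of the terms of a state sum. The other finds essential surfaces by a method special to the class, such as the Hatcher--Oertel algorithm \cite{HO}. The two answers are then observed to agree. Lee and van der Veen \cite{LV}, who do this for pretzel knots using knotted trivalent graphs, call for a more conceptual approach.

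In this paper we show that the second computation is unnecessary, for an arbitrary presentation of a knot by knotted trivalent graphs. The maximum of the state sum defines a surface $S$. If an extra link $L$ is added to the knot, the degree can grow only in proportion to the number of points of $L\cap S$. This property survives compression of $S$, rules out boundary-parallel annuli, and determines the Euler characteristic through a relation in the braid group of $S$.

\subsection{The Slope Conjectures}

Let $K\subset S^3$ be a knot with exterior $X$. A properly embedded orientable surface $S\subset X$ is \emph{essential} if it is incompressible, boundary-incompressible and not boundary-parallel. Its \emph{number of sheets} $m(S)$ is the minimal number of intersections of $\partial S$ with a meridian.

As in \cite{LV}, we put $v=A^{-1}$, where $A$ is the variable of the Kauffman bracket. The colored Jones polynomial $J_K(n)$ takes the value $[n]=(v^{2n}-v^{-2n})/(v^2-v^{-2})$ on the unknot, and $d_+$ is the maximal degree in $v$. By \cite{Gar11b} there is a period $p_K$ such that for large $n$
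\[ d_+J_K(n)=a_jn^2+2b_jn+c_j \quad\text{if } n\equiv j \pmod{p_K}.\]
The rational numbers $a_j$ are the \emph{Jones slopes} of $K$.

\begin{conj}[Strong Slope Conjecture \cite{Gar11,KT}]\label{conj}
For every Jones slope $a$ of $K$ there are an essential surface $F$ of boundary slope $a$ and an index $j$ with $a_j=a$ and $b_j=\chi(F)/m(F)$.
\end{conj}

The version in \cite{LV} asks for such a surface for each $j$.

\subsection{Main results}

\begin{defn}
A \emph{fusion presentation} of $K$ starts with a planar framed graph $G$, obtained from the tetrahedral graph by repeatedly expanding a vertex into a triangle. For $i=1,\dots,r$ in turn, we put $t_i\in\Z$ left-handed half twists in an edge $e_i$ of the current graph and unzip $e_i$. The result is $K$.
\end{defn}

Every knot has a fusion presentation. Indeed, triangle moves, half twists and unzips generate all knotted trivalent graphs \cite{Thu,Vdv}, and the triangle moves can be done first.

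A presentation expresses $J_K(n+1)$ as a sum over lattice points $k$ of $n\Pi$, where $\Pi\subset\R^r$ is a polytope. The term indexed by $k$ has degree $Q(k)+\ell(k)$, with $Q$ piecewise quadratic and $\ell$ piecewise linear. The formulas are in Section \ref{sec:CJP}.

\begin{thm}\label{thm:main}
Let $K$ have a fusion presentation for which $Q$ attains its maximum $a$ on $\Pi$ at a single point $\ka$. Put $b=\frac12\ell(\ka)-a$.
\begin{enumerate}
\item If $a_j=a$, there is a connected essential surface $F$ of boundary slope $a$ with $\chi(F)/m(F)\geq b_j$.
\item If $a_j=a$ and $b_j=b$, then $F$ can be chosen with $\chi(F)/m(F)=b_j$.
\item If for all large $n$ the leading coefficients of the terms of maximal degree have nonzero sum, then $a$ is the only Jones slope and Conjecture \ref{conj} is true for $K$.
\end{enumerate}
\end{thm}

The hypotheses of (2) almost always hold. Changing the $t_i$ by even integers gives a family of knots $K_t$, indexed by a coset of $2\Z^r$. Every knot belongs to such a family.

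\begin{thm}\label{thm:generic}
In every such family there is a set of parameters $t$ of density one for which Conjecture \ref{conj} holds for the largest Jones slope of $K_t$, and for the largest Jones slope of its mirror image.
\end{thm}

\begin{eg}
The pretzel knot $P(-\frac15,\frac15,\frac13)$ of \cite{LV} comes from the prism graph with $t=(5,-5,-3)$. Here $\ka=(2,\frac23,\frac43)$, $a=\frac{16}3$ and $\ell(\ka)=\frac{14}3$, so $b=-3$. The leading terms do not cancel \cite{LV}. Theorem \ref{thm:main} therefore gives an essential surface of slope $\frac{16}{3}$ with $\chi/m=-3$. This agrees with the surface found in \cite{LV} by the Hatcher--Oertel algorithm, which has three sheets and $\chi=-9$.
\end{eg}

Theorem \ref{thm:main} rests on the following notion. For a framed link $L\subset X$, let $J_K(n;L)$ be the invariant of $K\cup L$ in which $K$ is colored as in $J_K(n)$ and $L$ is evaluated by the Kauffman bracket. Given $a\in\mathbb{Q}$, define the \emph{growth} of a sequence $f$ in $\mathbb{Q}(v)$ by
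\[\beta(f)=\limsup_{n\to\infty}\frac{d_+f(n)-an^2}{2n},\]
and write $\beta(L)$ for the growth of $J_K(n;L)$.

\begin{defn}
Let $S\subset X$ be a properly embedded orientable surface whose boundary is nonempty and has slope $a$. It may be disconnected or compressible. We say that $S$ \emph{controls} $K$ if
\[\gamma(S)=\sup_L\Big(\beta(L)-\frac{|L\cap S|}{m(S)}\Big)<\infty,\]
where $L$ ranges over all framed links transverse to $S$.
\end{defn}

The first of the next two theorems concerns the state sum. The second concerns essential surfaces and does not refer to a presentation.

\begin{thm}\label{thm:control}
Under the hypothesis of Theorem \ref{thm:main}, $K$ is controlled by a surface $S$ of slope $a$ with $\gamma(S)\le b$.
\end{thm}

\begin{thm}\label{thm:essential}
Suppose a surface $S$ of slope $a$ controls a knot $K$, and $\beta(\emptyset)>-\infty$. Then there is a connected essential surface $F$ of slope $a$ with $\chi(F)/m(F)\geq\beta(\emptyset)$. If $\gamma(S)=\beta(\emptyset)$, then $F$ can be chosen so that equality holds.
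\end{thm}

These results do not decide Conjecture \ref{conj} for all knots. They say nothing when the maximum of $Q$ is not unique, or about residue classes in which cancellation lowers the quadratic term. Lee and van der Veen expected that $a_j$ could depend on $j$, although no such knot has been reported \cite{KL}. For links this does happen.

\begin{thm}\label{thm:links}
There are links with arbitrarily many Jones slopes, all components having the same color.
\end{thm}

The paper is organized as follows. Section \ref{sec:CJP} describes the state sum near its maximum. In Section \ref{sec:surface} we build the surface and prove Theorem \ref{thm:control}. Section \ref{sec:essential} proves Theorems \ref{thm:essential} and \ref{thm:main}, and Section \ref{sec:generic} proves Theorem \ref{thm:generic}. Section \ref{sec:further} discusses the remaining cases and proves Theorem \ref{thm:links}.

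\section{Colored Jones polynomial}\label{sec:CJP}

\subsection{The state sum of a fusion presentation}

We use the recoupling theory of \cite{MV}. The graph $G$ is assembled from tetrahedral graphs $T$ by vertex sums, each of which deletes two vertices and joins the loose ends. Put $e_0=K$, and let $t_0$ be the number of left-handed half twists needed to give $K$ framing zero. Every edge of every $T$ becomes part of exactly one of $e_0,\dots,e_r$. We color it by the corresponding variable $k_i$, where $k_0=n$.

At a vertex of $T$ with colors $p,p',p''$, the \emph{corner} between the first two edges has \emph{corner number} $x=\frac12(p+p'-p'')$. A \emph{state} is an integer vector $k$ all of whose corner numbers are nonnegative integers. The polytope $\Pi\subset\R^r$ is defined by $k_0=1$ and the inequalities $x\geq0$. It is compact, because each $k_i$ with $i\geq 1$ is at most the sum of two colors belonging to $K$ or to edges unzipped later.

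Let $\{T\}$ be the bracket of $T$ divided by the square roots of the brackets of the theta graphs at its four vertices. This normalization is multiplicative under vertex sum. Undoing the unzips by the fusion rule, as in \cite[Section 2]{LV}, gives
\begin{equation}\label{eq:sum}
J_K(n+1)=\sum_{k}\omega(k)\prod_{i=0}^r v^{t_ik_i(k_i+2)/2}\prod_{i=1}^r[k_i+1]\prod_T\{T\}.
\end{equation}
The sum is over states, $\omega(k)$ is a root of unity, and the square roots occur in pairs.

A theta graph with colors $p,p',p''$ has degree $p+p'+p''$. Let $C_1\geq C_2\geq C_3$ be the sums of the colors on the three pairs of opposite edges of $T$. The last term of the sum defining the $6j$-symbol is its only term of maximal degree, which gives
\begin{equation}\label{eq:6j}
d_+\{T\}=Q_T-C_1,\qquad Q_T=-\tfrac12(C_1-C_2)(C_1-C_3);
\end{equation}
see \cite{FK} and \cite[Section 2.2]{LV}. So a term of \eqref{eq:sum} has degree $Q+\ell$, where
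\[Q=\frac12\sum_{i=0}^r t_ik_i^2+\sum_TQ_T,\qquad \ell=\sum_{i=0}^rt_ik_i+2\sum_{i=1}^rk_i-\sum_TC_1(T).\]

\subsection{The degree near the maximum}\label{subsec:max}

From now on $\ka$ is the unique maximizer of $Q$ on $\Pi$, and $\ka_0=1$. The hyperplanes on which two of the sums $C_i$ agree cut $\Pi$ into rational cells, on each of which $Q$ is a polynomial. The point $\ka$ is rational, since it is the only critical point of such a polynomial on the affine hull of its cell. For small $d\in\R^r$,
\[Q(\ka+d)=a+Q'(d)+B(d),\]
where $Q'$ and $B$ are continuous, piecewise polynomial, and positively homogeneous of degrees one and two.

Each $Q_T$ has a similar expansion in its six colors, with first order part $Q_T'$. This is linear unless $C_1=C_2>C_3$ at $\ka$. In that case it is $-\frac12(C_1-C_3)|\delta C_1-\delta C_2|$, where $\delta C_i$ is the change in $C_i$. Hence $Q'$ is concave.

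Let $\cC$ be the set of $d$ in the tangent cone of $\Pi$ at $\ka$ with $Q'(d)\geq0$, or equivalently $Q'(d)=0$. It is a rational polyhedral cone.

\begin{lem}\label{lem:growth}
We have $B<0$ on $\cC\setminus\{0\}$, and there is $c>0$ with $Q(\ka+d)\le a-c|d|^2$ whenever $\ka+d\in\Pi$.
\end{lem}
\begin{proof}
The first claim follows from the uniqueness of $\ka$. If the second failed, it would fail along a sequence $d\to0$. A limit $u$ of the vectors $d/|d|$ would then lie in $\cC$ and have $B(u)\geq0$.
\end{proof}

By linear programming duality there are rational linear forms $g_T\geq Q_T'$ in the six colors of $T$, and rational multipliers $\lambda_x\geq0$ for the corners with $x(\ka)=0$, such that
\begin{equation}\label{eq:KKT}
\sum_Tg_T(k)+\sum_{i=0}^rt_i\ka_ik_i+\sum_x\lambda_x\,x(k)=2a\,k_0
\end{equation}
for all $k$. Duality gives the vanishing of the coefficients of $k_1,\dots,k_r$. The coefficient of $k_0$ is found by putting $k=\ka$, since $g_T(\ka)=2Q_T(\ka)$ by homogeneity.

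\section{Boundary slopes from the state sum}\label{sec:surface}

\subsection{A decomposition of the knot exterior}

The decomposition below is the one used in \cite{CT,Vdv}. The boundary of the exterior of a framed trivalent graph has an annulus for each edge and a pair of pants for each vertex. The framing determines three \emph{seams} in each pair of pants, one for each corner.

Call the exterior of a tetrahedral graph a \emph{block}. The exterior of $G$ consists of blocks joined by copies of $P\times I$, where $P$ is a pair of pants. Unzipping $e_i$ has two effects. It joins the pants at the two ends of $e_i$ by another copy of $P\times I$, which closes the annulus of $e_i$ up to a torus $\T_i$. It also fills $\T_i$ with a solid torus, whose meridian follows the framing of $e_i$. Thus $X$ is a union of blocks, products $P\times I$ and solid tori. Put $\T_0=\partial X$.

On $\T_i$ we use a coordinate $s$ along $e_i$ and an angle $\theta\in\R/\Z$ around $e_i$, measured from the framing. We choose the direction of $\theta$ so that a curve with $d\theta/ds>0$ is a left-handed helix. The seams end at $\theta=0$ and $\theta=\frac12$. The $t_i$ half twists take place in a short \emph{twist annulus} of $\T_i$.

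\subsection{The candidate surface}

We describe $S$ by rational weights on its pieces. A piece of weight $w$ stands for $mw$ parallel copies, where $m$ is chosen so that all these numbers are even. Then $S$ is the frontier of a neighborhood of the surface with half as many copies, so $S$ is orientable.

In each pair of pants, $S$ consists of arcs parallel to the seams. The family at a corner has weight $x(\ka)$, and the seam runs down its middle. On $\T_i$ the curves of $S$ are transverse to the circles $s=\text{const}$ and meet each of them with total weight $\ka_i$.

Let $h$ be the multivalued step function on $\T_i$ that increases by $1/m$ when we cross $S$ in the direction of increasing $\theta$. For an annulus $R\subset\T_i$ between two levels of $s$, let $g_R$ be \emph{twice} the increase of $h$ across $R$ along the line $\theta=0$. It does not depend on the direction chosen for $s$. We will arrange that the numbers $g_R$ are the coefficients of the separate summands of \eqref{eq:KKT}.

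\smallskip\noindent\emph{Twist annuli.} Here $S$ runs straight while the framing turns, so $g_R=t_i\ka_i$.

\smallskip\noindent\emph{Blocks.} Number the pairs of opposite edges of $T$ according to $C_1\geq C_2\geq C_3$ at $\ka$. For $i=2,3$ let $H_i$ be the 4-cycle missing the $i$th pair, and put $w_i=\frac12(C_1-C_i)$. After subtracting $w_2H_2+w_3H_3$ from the colors, the three sums $C_i$ are equal. What remains is therefore a combination of the four triangles. The coefficient of a triangle is the corner number between its edges in pairs 2 and 3, so it is nonnegative. Draw $T$ on a sphere and give each face this weight.

The cycle $H_i$ bounds a disk on either side of the sphere, disjoint from the faces. Since $H_i$ turns alternately left and right, the boundary of this disk makes a half turn around each of its four edges, with alternating handedness. A left-handed half turn of weight $w$ carries sheets from one family of arcs to the other. It moves the middle of each family by $-w/2$, so it contributes $-w$ to $g_R$. A right-handed one contributes $w$.

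Choose the disks of $H_2$ and $H_3$ that are left-handed along pair 1. They cross an edge of that pair in opposite directions, so they lie on opposite sides of the sphere and are disjoint. With weights $w_2$ and $w_3$ they give
\[g_R=-w_2-w_3,\quad w_3,\quad w_2\]
on pairs 1, 2, 3. This is the gradient of $Q_T=-2w_2w_3$. It equals $g_T$ unless $w_2=0<w_3$. In that case $g_T$ has coefficients $(2\alpha-1)w_3\,(-1,1,0)$ for some $\alpha\in[0,1]$. We then use both disks of $H_3$, with weights $\alpha w_3$ and $(1-\alpha)w_3$.

\smallskip\noindent\emph{Products.} If all multipliers at a copy of $P\times I$ vanish, $S$ is a product there. To treat the other case, note that blocks and twist annuli contribute nothing to the coefficient of $k_i$ in \eqref{eq:KKT} when $\ka_i=0$. Add up the coefficients of all such $k_i$. A corner with $p+p'=p''$ at $\ka$ contributes at least $\lambda_x/2$ to this sum if one of $p,p',p''$ vanishes, and zero otherwise. The sum is zero. Hence $\lambda_x>0$ forces all three colors to be positive, and then the other two corner numbers are positive.

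In this situation all arcs of $S\cap P$ run from the third cuff to the first two. Direct $s$ along $I$ on all three annuli. Co-orient the arcs by increasing $\theta$ on the first two cuffs, hence by decreasing $\theta$ on the third. Form the oriented sum of $(\text{arcs})\times I$ with $m\lambda_x/4$ horizontal copies of $P$, co-oriented by $s$. Each copy lies in its own thin \emph{slab}. The three annuli of a slab have $g_R=\frac2m,\frac2m,-\frac2m$, so the slabs together account for $\lambda_xx$.

\smallskip\noindent\emph{Solid tori and the boundary slope.} For $i\geq1$, equation \eqref{eq:KKT} says that $h$ has period zero along the framing of $\T_i$. So the curves of $S$ on $\T_i$ are meridians of the filling, and we cap them with disks. On $\T_0$ the function $h$ has period $1$ around $K$ and period $a$ along the longitude. So $\partial S$ makes $a$ right-handed turns per longitude. Thus $S$ has slope $a$ and $m$ sheets.

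\subsection{Proof of Theorem \ref{thm:control}}

Fix a link $L$ transverse to $S$. The implied constants below may depend on $L$, but not on $n$ or the state. We must show that
\begin{equation}\label{eq:goal}
d_+J_K(n+1;L)\le an^2+\ell(\ka)n+2n\frac{|L\cap S|}m+O(\sqrt n).
\end{equation}

\smallskip\noindent\textbf{Step 1: the position of $L$.}
Suppose $S$ meets a 2-handle in parallel copies of the core. Then $L$ can be pushed off the cocore and radially out of the handle without changing $|L\cap S|$.

The four faces and the two chosen disks cut a block into balls, if we include the disks of weight zero. So $L$ can be pushed into a collar of the boundary of each block, and then into the products $P\times I$ and the collars of the tori.

A pair of pants consists of three bands around the seams, containing the arcs of $S$, and two hexagons. The surface meets $(\text{hexagon})\times I$ in horizontal disks, so we can push $L$ out of these. In $(\text{band})\times I$ the surface is a product in the direction of the seam. Stretching in that direction, we arrange that $L$ meets it in arcs parallel to the seam. We call these arcs \emph{rungs}. They are disjoint from $S$, and we slide them to distinct levels outside the slabs.

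Finally, for $i\geq1$, we push $L$ along the meridian disks out of the filling solid torus. In the same way we clear the level of the collar of $\T_i$ at which the two ends of $e_i$ were joined. Now $L$ consists of rungs and of tangles in the collars of the tori, and $|L\cap S|$ has not changed.

\smallskip\noindent\textbf{Step 2: fusing $L$ into the graph.}
We treat $e_0,e_r,\dots,e_1$ in this order. For $i\geq1$ we first undo the unzip, creating the edge $e_i$ and a sum over its color $k_i$. We then absorb the tangle in the collar of $\T_i$ as follows.

At a generic level $s$ the strands have different distances from $e_i$. Rotate each one to $\theta=0$ by decreasing $\theta\in(0,1)$. Fuse them into $e_i$ one at a time, innermost first. In each resulting term a strand has a sign $\ep=\pm1$, the amount by which it changes the color. Call the color after the last fusion the \emph{outer color} $\sigma$.

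As $s$ increases we meet four kinds of event, each of which contributes a coefficient.
\begin{enumerate}
\item[(i)] A strand passes $\theta=0$. In the fused picture it turns once around everything inside it. By the twist formula the coefficient has degree $2\ep k_i+O(1)$ if $\theta$ increases, and $-2\ep k_i+O(1)$ if it decreases.
\item[(ii)] Two adjacent strands are created or annihilated. They have opposite signs, and the coefficient has degree $O(1)$.
\item[(iii)] Two strands exchange their radial order. In the fused picture this is a crossing. By the skein relation and (ii), the sum of the two signs is preserved and the coefficient has degree at most $O(1)$.
\item[(iv)] The outermost strand ends or begins at a rung. It turns from $0$ to the angle $\theta_*\in\{0,\frac12,1\}$ of the seam, or back. If the outer color changes by $\Delta=\pm1$, the coefficient has degree $-2\Delta k_i\theta_*+O(1)$.
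\end{enumerate}

We are left with the graph $G$, carrying the outer colors and the half twists, together with planar rungs of color $1$. This is again a vertex sum of tetrahedra, with one new tetrahedron for each rung.

Consider a rung at a corner $x$. Direct $s$ the same way on its two edges, and let $\Delta,\Delta'$ be the changes in their colors $p,p'$. The three sums for the new tetrahedron are $p''+1$ and two numbers equal to $p+p'+O(1)$. These two are equal if $\Delta=\Delta'$ and differ by $2$ otherwise. The normalization at the two new vertices cancels the term $-C_1$ in \eqref{eq:6j}, up to $O(1)$. So the rung contributes $O(1)$ to the degree if $\Delta=\Delta'$, and $-2x+O(1)$ if $\Delta\ne\Delta'$.

Thus $J_K(n+1;L)$ is a sum of terms indexed by $k$ and by boundedly many choices of signs. Each nonzero term has degree at most
\begin{equation}\label{eq:term}
\tilde Q(\sigma)+\ell(k)+D+O(1).
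\end{equation}
Here $\tilde Q(\sigma)$ is $Q$ with each summand evaluated on the outer colors of its own annuli, and $D$ is the total contribution of the events and the rungs. The outer colors have nonnegative corner numbers at every level, and differ from the $k_i$ by $O(1)$.

\smallskip\noindent\textbf{Step 3: the quadratic part.}
We use Hoffman's bound \cite{Hof}: for a fixed coefficient matrix, the distance to a nonempty polyhedron is at most a constant times the largest violation of its inequalities. It shows that $k$ lies within $O(1)$ of $n\Pi$. Write $k=n\ka+d$. By Lemma \ref{lem:growth}, \eqref{eq:term} is at most $an^2-c|d|^2+O(n)$. So it suffices to prove \eqref{eq:goal} for terms with $|d|=O(\sqrt n)$.

Let $R$ range over the annuli of blocks, twists and slabs. Let $\sigma_R$ be the outer color on $R\subset\T_i$, and put $\delta_R=\sigma_R-n\ka_i$. Define
\[E=\sum_T\big(g_T(\delta)-Q_T'(\delta)\big)+\sum_{\text{slabs}}\frac4m\,x(\sigma)\ \geq\ 0.\]
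Expanding at $n\ka$ gives
\[\tilde Q(\sigma)=an^2+n\sum_Rg_R\delta_R-nE+B(d)+O(\sqrt n).\]
By \eqref{eq:KKT} we have $\sum g_R\delta_R=\sum g_R(\sigma_R-k_i)$ and $E=-Q'(d)+O(1)$. By Hoffman's bound, $d$ lies within $O(E+1)$ of $\cC$, on which $B\le0$. Hence $B(d)\le O(\sqrt n)(E+1)$. For large $n$ we obtain
\begin{equation}\label{eq:quad}
\tilde Q(\sigma)+\ell(k)\le an^2+\ell(\ka)n+n\sum_Rg_R(\sigma_R-k_i)+O(\sqrt n).
\end{equation}

\smallskip\noindent\textbf{Step 4: counting intersections.}
To a strand at $(s,\theta)$ assign the number $u=h(s,\theta)-h(s,0)\in[0,\ka_i]$. Follow the sum $\sum\ep u$ over all strands once around $\T_i$. Its total change is zero, and $\sum\ep=\sigma-k_i$. Summing over $i$,
\[\frac12\sum_Rg_R(\sigma_R-k_i)=\int_L\ep\,dh+\sum_{\text{events}}\iota,\]
where $\iota$ is the jump of $\sum\ep u$ at an event. The integral is at most $|L\cap S|/m$. In view of \eqref{eq:term} and \eqref{eq:quad}, it remains to show that
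\[D+2n\sum\iota\le O(\sqrt n).\]
We check this one event at a time, replacing $k_i$ by $n\ka_i$ at a cost of $O(\sqrt n)$.

In (i) we have $\iota=-\ep\ka_i$ if $\theta$ increases and $\iota=\ep\ka_i$ if it decreases. This cancels the degree of the coefficient. In (ii), $\iota=0$.

In (iii), let the strands have $\theta<\theta'$, so that $0\le u'-u\le\ka_i$. Then $\iota$ is $u'-u$ times the change in the sign of the second strand. So the quantity to be bounded is an affine function of $u'-u$, and it suffices to bound it at the two ends of the range. At $0$ it is the degree of the coefficient. At $\ka_i$ it is, by (i), the degree of a coefficient for the following sequence of events: the second strand passes backward through $\theta=0$, the exchange takes place, and the strand passes forward again. That sequence is isotopic to an exchange with the opposite crossing. So both values are at most $O(\sqrt n)$.

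In (iv), $\iota=\Delta u$, and the coefficient and the jump together give $2n\Delta z$, where $z=u-\ka_i\theta_*$. This number is the signed weight of the sheets between the rung and the seam, so $|z|\le x(\ka)/2$. The two ends of a rung have opposite values of $z$, because $\theta$ runs the same way around both cuffs. They therefore contribute $2n(\Delta-\Delta')z$. This vanishes if $\Delta=\Delta'$. Otherwise it is at most $2n\,x(\ka)$, and it is offset by the contribution $-2x$ of the rung.

This proves \eqref{eq:goal}. Replacing $n$ by $n-1$ gives $\beta(L)\le b+|L\cap S|/m$. \qed

\section{Proof of Theorems \ref{thm:essential} and \ref{thm:main}}\label{sec:essential}

Write $a=p/q$ in lowest terms with $q>0$. Define operators on sequences by
\[(Mf)(n)=v^{2n}f(n),\qquad (Uf)(n)=v^{an^2-a(n+q)^2}f(n+q).\]
Then $UM=v^{2q}MU$. The operator $M$ raises growth by one, and $U$ preserves it.

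Let $\mu$ be a meridian and $c$ a curve of slope $a$. Frame each by $\partial X$ and place it closer to $\partial X$ than $L$. By the action of the skein algebra of the torus on the solid torus \cite{FG},
\begin{equation}\label{eq:torus}
J_K(\,\cdot\,;L\cup\mu)=-(M+M^{-1})J_K(\,\cdot\,;L),\quad J_K(\,\cdot\,;L\cup c)=\varepsilon(U+U^{-1})J_K(\,\cdot\,;L),
\end{equation}
where the sign $\varepsilon$ depends only on $a$. In particular $\beta(L\cup\mu)=\beta(L)+1$.

\subsection{Compressing the surface}

Suppose $S'$ is obtained by compressing $S$, and let $L$ be transverse to $S'$. We recover $S$, up to isotopy, by tubing $S'$ along an arc that misses $L$. Hence $\gamma(S')\le\gamma(S)$. So we may assume that every component of $S$ with boundary is incompressible. If $\gamma(S)=\beta(\emptyset)$ this remains true, since always $\gamma\geq\beta(\emptyset)$.

Put $m=m(S)$ and $\gamma=\gamma(S)$. If $S$ contained a boundary-parallel annulus, we could push $\mu$ across an innermost one so that it meets $S$ in $m-2$ points. Taking $N$ parallel copies would give
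\[\beta(\emptyset)+N\le\gamma+N(1-2/m)\]
for all $N$, which is impossible. A connected incompressible surface with essential boundary on a torus is either essential or a boundary-parallel annulus. So every component of $S$ with boundary is essential.

\subsection{Computing the Euler characteristic}

The next lemma is a quantum counterpart of the root of unity argument in \cite{CCGLS}. Filtering skein modules by intersection with a surface goes back to Hoste and Przytycki \cite{HP}. The quotient of the braid group that appears is the Heisenberg group studied in \cite{BPS}.

\begin{lem}\label{lem:chi}
Suppose $\beta(L)-|L\cap S|/m>\gamma-1/m$. Let $F$ be a component of $S$ with boundary that meets $L$ in $N\geq2$ points. Then
\[m(F)\,\beta(L)=\chi(F)+N.\]
\end{lem}

\begin{proof}
Call a sequence \emph{negligible} if its growth is at most $\beta(L)-1/m$. Any link meeting $S$ in at most $|L\cap S|-2$ points gives a negligible sequence. Any link meeting $S$ in $|L\cap S|$ points has growth at most $\beta(L)+1/m$.

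For a framed braid $\alpha$ in $F\times I$ with endpoints $L\cap F$, insert $\alpha$ into $L$. Let $f(\alpha)$ be the resulting sequence modulo negligible ones. One of the two smoothings of a half twist of two strands removes two intersections with $S$. Hence $f$ extends linearly to the quotient of the group algebra in which a right-handed half twist of two strands equals $A$, and a right-handed full twist of a framing equals $-A^3$. We compute in this quotient.

Let $c$ be an oriented simple closed curve in $F$ that misses $L$, with a point of $L$ next to it on its left. Let $Y_c$ be $A$ times the braid in which this point travels once parallel to $c$, framed by the normal to its path in $F$. Resolving one crossing shows that adding the curve $c$ to the link is multiplication by $Y_c+Y_c^{-1}$. If another point is moved from the right of the path to its left, then $Y_c$ is multiplied by $A^2$.

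For each component $c$ of $\partial F$, oriented as boundary, define $Y_c$ by a path with all other points on its left. We claim that
\begin{equation}\label{eq:product}
\prod_{c\subset\partial F}Y_c=\pm A^{2(\chi(F)+N)}.
\end{equation}

First let $F$ be planar, with $l$ boundary components. The image of its braid group is generated by scalars and the $Y_c$. These commute, since two of them can be realized by different points on disjoint paths. In particular $Y_c$ does not depend on the point or on how it approaches $c$. Embed $F$ in the plane. With constant framing, the product of the $l$ boundary loops is a counterclockwise loop around the other $N-1$ points, which equals $A^{2(N-1)}$. The normal framings contribute $(-A^3)^{2-l}$, and the normalization contributes $A^l$. This gives \eqref{eq:product}.

In general, cut $F$ into a connected planar surface. Each cut produces two boundary curves $c$ and $\bar c$. To compute $Y_{\bar c}$ we use a point on the right of $c$, while the point used for $Y_c$ lies on the left. So $Y_{\bar c}=A\,(A^2\cdot A^{-1}Y_c)^{-1}=Y_c^{-1}$. These factors cancel, and \eqref{eq:product} follows.

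Next let $c\subset\partial F$ and $Y=Y_c$. By \eqref{eq:torus},
\[f(\alpha Y)+f(\alpha Y^{-1})=\varepsilon(U+U^{-1})f(\alpha).\]
Repeat this with a meridian added between $L$ and $c$. The meridian puts $q$ new points next to $c$, so $Y$ is replaced by $A^{2q}Y$. It also multiplies the sequences by $-(M+M^{-1})$. After dividing by $M$, the terms involving $M^{-2}$ are negligible. Since $M^{-1}UM=A^{-2q}U$, we get
\[A^{2q}f(\alpha Y)+A^{-2q}f(\alpha Y^{-1})=\varepsilon(A^{-2q}U+A^{2q}U^{-1})f(\alpha).\]
The two equations give $f(\alpha Y)=\varepsilon U^{-1}f(\alpha)$. With \eqref{eq:product} this yields
\[U^{|\partial F|}f(1)=\pm v^{2(\chi(F)+N)}f(1).\]

Put $\rho=(\chi(F)+N)/m(F)$ and $\phi(n)=v^{-an^2-2\rho n}J_K(n;L)$. Since $m(F)=q|\partial F|$, we have shown that
\[\phi(n+m(F))=\pm\phi(n)+e(n),\qquad \limsup\frac{d_+e(n)}{2n}\le\beta(L)-\rho-\frac1m.\]
On the other hand, $\limsup d_+\phi(n)/2n=\beta(L)-\rho$. If $\beta(L)>\rho$, summing the recursion up to $n$ gives a smaller bound for $d_+\phi(n)$. If $\beta(L)<\rho$, then $d_+\phi(n)\to-\infty$, and summing from $n$ to infinity again gives a smaller bound. Hence $\beta(L)=\rho$.
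\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:essential}]
Choose $L$ with $\beta(L)-|L\cap S|/m$ close to $\gamma$. Adding two meridians does not change this number, and makes $L$ meet each component $F$ with boundary at least twice. Summing Lemma \ref{lem:chi} over these components gives
\[\frac{\sum\chi(F)}{\sum m(F)}\geq\beta(L)-\frac{|L\cap S|}m.\]
Hence some $F$ has $\chi(F)/m(F)\geq\gamma\geq\beta(\emptyset)$.

If $\gamma=\beta(\emptyset)$, take $L$ to be two meridians. Then $\beta(L)=\beta(\emptyset)+2$ and $N=2m(F)$. So $\chi(F)/m(F)=\beta(\emptyset)$ for every $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:control} no Jones slope exceeds $a$, and
\[\max\{b_j: a_j=a\}=\beta(\emptyset)\le\gamma(S)\le b\]
if $a$ is a Jones slope. So (1) and (2) follow from Theorem \ref{thm:essential}.

For (3), note that $n\ka$ is a state for all multiples $n$ of some $n_*$. For these $n$, Lemma \ref{lem:growth} shows that the maximal degree of a term is $an^2+\ell(\ka)n+O(1)$. So $(a_j,b_j)=(a,b)$ for some $j$. States are closed under addition, and there is one with $n=1$ because $J_K(2)\ne0$. Hence for every $n$ there is a state within bounded distance of $n\ka$, and all $a_j$ equal $a$. Now apply (2).
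\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We show that the hypotheses of Theorem \ref{thm:main}(2) hold for a set of $t$ of density one. The mirror image has a presentation with parameters $-t$, so this suffices.

On $\Pi$ we have $Q=\frac12\sum_{i\geq1}t_ik_i^2+Q_0$ up to a constant, where $Q_0$ does not depend on $t$. The maximum of this function is convex and semialgebraic in $t\in\R^r$, and every maximizer $\ka$ gives a subgradient $(\ka_i^2/2)$. So the maximizer is unique wherever the maximum is differentiable, which is outside an algebraic hypersurface. We discard the integer points of this hypersurface, a set of density zero.

Call one of the remaining $t$ \emph{good} if for infinitely many $n$ the sum \eqref{eq:sum} has a unique term of maximal degree, and this degree is $an^2+\ell(\ka)n+O(1)$. For good $t$ we have $(a_j,b_j)=(a,b)$ for some $j$.

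\begin{lem}\label{lem:generic}
Suppose $t^{(\nu)}/T_\nu\to\tau$, where $T_\nu\to\infty$ and the coordinates of $\tau$ are algebraically independent over $\mathbb Q$. Then some $t^{(\nu)}$ is good.
\end{lem}

By the lemma, the limiting directions of the parameters that are not good form a closed null subset of the sphere. So these parameters have density zero, and Theorem \ref{thm:generic} follows.

\begin{proof}
Passing to a subsequence, we may assume that the maximizers $\ka^{(\nu)}$ lie in one open cell and have the same cone $\cC$. Let $W$ be the direction space of the cell, so that $\cC+W=\cC$.

The form $\sum\tau_id_i^2$ is negative on $\cC\setminus\{0\}$. Indeed, it is nonpositive as a limit of the functions $2B/T_\nu$. A zero in the relative interior of a face would make it degenerate on the span of that face. But its discriminant there is a rational polynomial in $\tau$ that does not vanish at $(1,\dots,1)$.

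Fix a rational point $\ka_*$ of the cell and $n_*$ such that $n_*\ka_*$ is a state. For $n\in n_*\Z$, the states are the points of $n\Pi$ in $n\ka_*+\Lambda$, for a fixed lattice $\Lambda$. Their offsets $d=k-n\ka^{(\nu)}$ lie in $\Lambda-\eta$, where $\eta=n(\ka^{(\nu)}-\ka_*)$. As $n$ varies, $\eta$ runs periodically through a finite subgroup $G_\nu$ of the torus $W/(W\cap\Lambda)$.

Fix $\nu$ and $\eta$, and let $n$ be large. By Lemma \ref{lem:growth} the states of maximal degree have bounded offsets, and their degree is $an^2+\ell(\ka)n+O(1)$. An offset with $Q'(d)<0$ loses a positive multiple of $n$. So these states correspond to the maximizers on $(\Lambda-\eta)\cap\cC$ of a function of the form
\[\tfrac12\sum t_i^{(\nu)}d_i(d_i+2)+O(1+|d|^2),\]
where the implied constant does not depend on $\nu$.

After passing to a subsequence, $G_\nu$ converges to a closed subgroup. Let $V\subset W$ be its Lie algebra, which is a rational subspace. Choose a rational $\eta\in V$ with $2\eta_i\notin\Z$ for every $i$ such that the $i$th coordinate is nonzero on $V$. This $\eta$ is a limit of elements of the $G_\nu$. It therefore suffices to show that $\sum\tau_i(d_i+1)^2$ has a unique maximizer on $(\Lambda-\eta)\cap\cC$.

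Suppose $d\neq d'$ are two maximizers. They are rational, so $(d_i+1)^2=(d_i'+1)^2$ for all $i$. Let $I$ be the set of $i$ with $d_i\ne d_i'$. For $i\in I$ we have $d_i+d_i'=-2$. Hence $2\eta_i\in\Z$, and the $i$th coordinate vanishes on $V$. The images of the $G_\nu$ in $\R/\Z$ under this coordinate then converge to a finite group, and so are eventually contained in it. Thus $\ka_i^{(\nu)}$ has bounded denominator, and we may assume it is a constant $\ka_i\in\mathbb{Q}$.

Subtract the equations $Q'(d)=0$ and $Q'(d')=0$, divide by $T_\nu$ and pass to the limit. This gives
\[\sum_{i\in I}\tau_i\ka_i(d_i-d_i')=0.\]
So $\ka_i=0$ for $i\in I$. But then $d_i\geq0$ and $d_i'\geq0$ on $\cC$, which contradicts $d_i+d_i'=-2$.
\end{proof}

\section{Further directions}\label{sec:further}

Theorem \ref{thm:essential} applies to any knot and any controlling surface. So the inequality $b_j\le\chi(F)/m(F)$ would follow for further knots from other constructions of such surfaces. Two difficulties remain for the state sum. If $Q$ is maximized on a set of positive dimension, our argument has no single surface to work with. If the terms near the maximum cancel to all orders, the Jones slope is smaller than $a$.

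For links, cancellation of the second kind can occur in some residue classes and not in others.

\begin{proof}[Proof of Theorem \ref{thm:links}]
For an odd prime $p$, let $L_p$ be the union of the torus knot $T(2,p)$ and its braid axis. Give both components framing zero and the $n$-dimensional color. Fusing the two strands of the braid gives
\[J_{L_p}(n)=\pm v^{2p(n^2-1)}\sum_{j=0}^{n-1}(-1)^jv^{-2pj(j+1)}[n(2j+1)].\]
Multiply by $v^2-v^{-2}$ and complete the square. Up to a factor of bounded degree, the result is
\[v^{(2p+2/p)n^2}\sum_{j=-n}^{n-1}(-1)^jv^{-2p\,(j+1/2-n/p)^2}.\]
If $p\nmid n$, one term dominates and the degree is $(2p+2/p)n^2+O(1)$. If $p\mid n$, the terms $j$ and $2n/p-1-j$ cancel. Only those with $j<2n/p-n$ remain, and the degree is $4n^2+O(n)$.

Jones slopes add under connected sum. So a connected sum of the links $L_p$ over a set of $N$ odd primes has slope $4N+\sum_{p\nmid n}(2p-4+2/p)$. These $2^N$ numbers are distinct, since they have different denominators.
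\end{proof}

We do not know whether a knot can behave in this way.

\end{document}
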